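\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}

\title[A short route to the unitary discrete Hilbert transforms]
{A short route to the unitary discrete Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H10, 46E22}

\begin{document}

\begin{abstract}
A short proof is given of the result of Belov, Mengestie, and Seip
on unitary weighted discrete Hilbert transforms: The nodes of such a
transform lie on a circle or a straight line, and the transforms that
occur are those for which a certain Herglotz function is purely
atomic. For the first part, one node is sent to infinity, after which
each column is seen to be proportional to its own complex conjugate.
The second part is read off from an exact formula for the defect in
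Bessel's inequality. The nodes need be neither bounded nor discrete.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma=(\gamma_n)$ and $\Lambda=(\lambda_j)$ be disjoint
sequences of distinct complex numbers, finite or infinite, with
$\Gamma$ nonempty, and let them carry positive weights $v=(v_n)$ and
$w=(w_j)$. We write $\ell^2_v$ for the sequence space with inner
product $\langle a,b\rangle=\sum_n a_n\overline{b_n}v_n$, and
$e^{(n)}$ for its standard orthonormal basis vectors. Put
\[
k_z=\left(\frac{1}{\overline z-\overline{\gamma_n}}\right)_n,
\qquad
(\Gamma,v)^*=\{z\in\CC\setminus\Gamma:\ k_z\in\ell^2_v\}.
\]
When $\Lambda\subset(\Gamma,v)^*$, the discrete Hilbert transform
$H=H_v(\Gamma,\Lambda)$ is defined on $\ell^2_v$ by
\begin{equation}\label{H}
(Ha)_j=\sum_n\frac{a_nv_n}{\lambda_j-\gamma_n}
=\langle a,k_{\lambda_j}\rangle .
\end{equation}
For which nodes and weights is $H:\ell^2_v\to\ell^2_w$ unitary?

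Belov, Mengestie, and Seip \cite{BMS} settled this question in two
steps, restated below as Theorems~\ref{circle} and~\ref{atomic}. This
note gives shorter proofs of both. The first becomes a remark about
sequences of mean zero once a node has been moved to infinity, and
the two implications in the second come from a single identity.
Beyond elementary Hilbert space and integration theory, we use only
the integral representation of Herglotz functions. What we owe to
\cite{BMS} and to older work is set out in the last section.

\section{The position of the nodes}

We begin with the geometric part.

\begin{theorem}\label{circle}
If $H:\ell^2_v\to\ell^2_w$ is unitary, then some circle or straight
line contains $\Gamma\cup\Lambda$.
\end{theorem}

\begin{proof}
The columns $x_n=(1/(\lambda_j-\gamma_n))_j=v_n^{-1/2}He^{(n)}$ form
an orthogonal basis for $\ell^2_w$. Hence $\Gamma$ and $\Lambda$ have
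equally many points, and we may assume that this number is at least
two. Translate so that one point of $\Gamma$, say $\gamma_0$, is the
origin. Dividing every column by $x_0$, we find that the constant $1$
and the sequences
\[
u_n=-\gamma_n\frac{x_n}{x_0}
=\left(\frac{1}{\lambda_j^{-1}-\gamma_n^{-1}}\right)_j,
\qquad n\neq0,
\]
form an orthogonal basis for $\ell^2_p$, where
$p_j=w_j/|\lambda_j|^2$. Being orthogonal to $1$, each $u_n$ has mean
zero with respect to $p$. Then so has
\[
u_mu_n=\frac{u_m-u_n}{\gamma_m^{-1}-\gamma_n^{-1}},\qquad m\neq n.
\]
Thus $\overline{u_n}$ is orthogonal to $1$ and to every $u_m$ with
$m\ne n$, and so it is a multiple of $u_n$. This says that the points
$\lambda_j^{-1}$ lie on a straight line through $\gamma_n^{-1}$. As
there are at least two of them, the line is the same for all
$n\neq 0$. The map $z\mapsto 1/z$ carries it to a circle or straight
line through $0=\gamma_0$, which contains $\Gamma\cup\Lambda$.
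\end{proof}

\section{The unitary transforms with prescribed $\Gamma$ and $v$}

We now let $\Gamma$ be real; other lines and circles are dealt with
at the end of this section. The set $(\Gamma,v)^*$ is empty unless
$\sum_n v_n/(1+\gamma_n^2)<\infty$. We assume this condition and call
the pair $(\Gamma,v)$ admissible. By the Cauchy--Schwarz inequality,
\[
\varphi(z)=\sum_n v_n\left(\frac1{\gamma_n-z}
-\frac{\gamma_n}{1+\gamma_n^2}\right)
\]
converges absolutely on $(\Gamma,v)^*$. For $z$ and $x$ in that set,
with $x$ real, termwise subtraction gives
\begin{equation}\label{kernel}
\im\varphi(z)=\|k_z\|^2\im z,\qquad
\varphi(z)-\varphi(x)=(z-x)\langle k_x,k_z\rangle .
\end{equation}
So for real $\alpha$, the level set
\[
\Lambda(\alpha)=\{\lambda\in(\Gamma,v)^*:\ \varphi(\lambda)=\alpha\}
\]
is real, and the corresponding vectors $k_\lambda$ are mutually
orthogonal. It is therefore a sequence $(\lambda_j)$, possibly empty,
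and we give it the weights $w(\alpha)=(w_j)$,
$w_j=\|k_{\lambda_j}\|^{-2}$.

These are the only real candidates. Indeed, by \eqref{H}, the
transform $H$ is unitary exactly when $(w_j^{1/2}k_{\lambda_j})$ is
an orthonormal basis for $\ell^2_v$. If this holds and $\Lambda$ is
real, then orthogonality and \eqref{kernel} put $\Lambda$ inside some
$\Lambda(\alpha)$, completeness gives $\Lambda=\Lambda(\alpha)$, and
the normalization gives $w=w(\alpha)$.

Recall that a Herglotz function, that is, a holomorphic function $f$
with $\im f>0$ in the upper half-plane, has a unique representation
\begin{equation}\label{herglotz}
f(z)=b+cz+\int_\RR\left(\frac1{t-z}-\frac t{1+t^2}\right)d\mu(t),
\end{equation}
where $b\in\RR$, $c\ge0$, and $\mu$ is a nonnegative measure for
which $(1+t^2)^{-1}$ is integrable \cite[Chapter II]{DM}. It is
called purely atomic if $c=0$ and $\mu$ has no continuous part. By
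dominated and monotone convergence respectively, we have for every
real $x$, as $y\downarrow0$,
\begin{align}
-iy\,f(x+iy)&\to\mu(\{x\}),\label{mass}\\
\frac{\im f(x+iy)}{y}&\to c+\int_\RR\frac{d\mu(t)}{(t-x)^2}\le\infty .
\label{slope}
\end{align}
Both $\varphi$ and $\psi=1/(\alpha-\varphi)$ are Herglotz functions.

\begin{theorem}\label{atomic}
Suppose that $\Gamma\subset\RR$, that $(\Gamma,v)$ is admissible, and
that $\alpha\in\RR$. Then
$H=H_v(\Gamma,\Lambda(\alpha)):\ell^2_v\to\ell^2_{w(\alpha)}$ is
unitary precisely when $\psi=1/(\alpha-\varphi)$ is purely atomic.
\end{theorem}

\begin{proof}
The system $(w_j^{1/2}k_{\lambda_j})$ is orthonormal, so it is a
basis if and only if Bessel's inequality $\|He^{(n)}\|\le1$ is an
equality for every $n$. Let $c$ and $\mu$ belong to $\psi$ as in
\eqref{herglotz}, and let $\mu_0$ be the continuous part of $\mu$.
The theorem then follows from the identity
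\begin{equation}\label{defect}
1-\|He^{(n)}\|^2
=v_n\left(c+\int_\RR\frac{d\mu_0(t)}{(t-\gamma_n)^2}\right),
\end{equation}
whose right-hand side vanishes exactly when $c=0$ and $\mu_0=0$.

To prove \eqref{defect}, we first find the atoms of $\mu$. By
\eqref{mass}, the mass $\mu(\{x\})$ is the limit of $1/q(y)$, where
\[
q(y)=\frac{\varphi(x+iy)-\alpha}{iy}.
\]
If $x\notin(\Gamma,v)^*$, then $\operatorname{Re}q(y)\to\infty$ by
\eqref{slope} applied to $\varphi$. If $x\in(\Gamma,v)^*$, then
\eqref{kernel} gives
\[
q(y)=\frac{\varphi(x)-\alpha}{iy}+\langle k_x,k_{x+iy}\rangle,
\]
and the last term tends to $\|k_x\|^2$ by dominated convergence. So
the mass is $\|k_x\|^{-2}$ on $\Lambda(\alpha)$ and zero elsewhere,
which means that $\mu=\mu_0+\sum_jw_j\delta_{\lambda_j}$.

Next, \eqref{mass} applied to $\varphi$ shows that
$\psi(\gamma_n+iy)/(iy)\to1/v_n$. Taking real parts and using
\eqref{slope}, we get
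\[
\frac1{v_n}=c+\int_\RR\frac{d\mu_0(t)}{(t-\gamma_n)^2}
+\sum_j\frac{w_j}{(\lambda_j-\gamma_n)^2}.
\]
The last sum is $\|He^{(n)}\|^2/v_n$, so this is \eqref{defect}.
\end{proof}

The real case contains all the others. Let $\Gamma\cup\Lambda$ lie on
any circle or straight line. Since this set is countable, there is a
M\"obius transformation $T(z)=(Az+B)/(Cz+D)$, $AD-BC=1$, which maps
it into $\RR$. We have
\[
T(\lambda)-T(\gamma)=\frac{\lambda-\gamma}{(C\lambda+D)(C\gamma+D)}.
\]
If we move the nodes by $T$ and multiply the weight at each node $z$
by $|Cz+D|^{-2}$, then the rows and columns of the matrix
$\big(\sqrt{w_jv_n}/(\lambda_j-\gamma_n)\big)$ of $H$ are merely
multiplied by unimodular constants. Unitarity is unaffected, and so
the two theorems describe every unitary discrete Hilbert transform.

On the unit circle one may also work directly, as in \cite{BMS}, with
$\sum_nv_n<\infty$ and
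\[
\varphi(z)=\frac i2\sum_nv_n\frac{\gamma_n+z}{\gamma_n-z}.
\]
Herglotz functions in the disk have the form
$b+\frac i2\int\frac{t+z}{t-z}\,d\mu(t)$, so that $c$ is absent, and
\eqref{kernel} becomes
\[
\im\varphi(z)=\frac{1-|z|^2}{2}\|k_z\|^2,\qquad
\varphi(z)-\varphi(x)=i(1-z\overline x)\langle k_x,k_z\rangle,
\quad |x|=1.
\]
With $(1-y)x$ in place of $x+iy$ and squared moduli in place of
squares, \eqref{mass}, \eqref{slope}, and the proof of
Theorem~\ref{atomic} hold as written.

\section{Orthogonal systems of reproducing kernels}

The vector $k_\lambda$ represents evaluation at $\lambda$ of the
Cauchy transform $\sum_na_nv_n/(z-\gamma_n)$. Theorems~\ref{circle}
and~\ref{atomic} therefore list the orthogonal bases of reproducing
kernels in spaces of such transforms. The passage from there to
axiomatically defined spaces \cite[Sections 4 and 5]{BMS} needs no
change.

The proof of Theorem~\ref{circle} also says something about
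incomplete systems. Assume only that the columns $x_n$ are mutually
orthogonal vectors in $\ell^2_w$, that $\Lambda$ has at least three
points, and that no circle or line contains $\Gamma\cup\Lambda$. We
can then choose $\gamma_0$ so that none contains
$\Lambda\cup\{\gamma_0\}$. The points $\lambda_j^{-1}$ are now not
collinear, so $u_n$ and $\overline{u_n}$ span a two-dimensional space
for each $n\ne0$. These spaces are orthogonal to one another and to
$1$, and each contains a nonzero vector orthogonal to its own $u_n$.
Hence the closed span of the columns has codimension at least
$\#\Gamma-1$. Exchanging the roles of $\Gamma$ and $\Lambda$, we
arrive at the following statement:

If $(k_{\lambda_j})$ is an infinite orthogonal system whose closed
span has finite codimension in $\ell^2_v$, then $\Gamma\cup\Lambda$
lies on a circle or a straight line.

\section{Relation to earlier work}

Both theorems are due to Belov, Mengestie, and Seip, and the proofs
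above grew out of theirs. The idea of exhibiting a vector orthogonal
to all but one of the columns comes from \cite{BMS}. In fact, when
the change of variable is undone, $\overline{u_n}$ is a multiple of
the conjugate of the vector used there. That vector is found in
\cite{BMS} through an auxiliary function and its divided differences,
and the conclusion is reached by showing that certain cross ratios
are real and then passing from quadruples to the whole set. Placing a
node at infinity removes these three steps: The vector is just the
conjugate of a column, and the line appears at once.

The same normalization links Theorem~\ref{circle} to matrix theory.
Multiplication by $(\lambda_j^{-1})$ sends $u_n$ to
$\gamma_n^{-1}u_n+1$, so its compression to the orthogonal complement
of the constants is diagonal. For finite sequences, the theorem is
thus a form of the result of Fan and Pall \cite{FP} on normal
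matrices with a normal compression of codimension one. Normal
rank-one perturbations of bounded diagonal operators were identified
by Ionascu \cite{IO}. For the place of Theorem~\ref{circle} in the
theory of spaces of entire functions, see Baranov \cite{BA}.

Theorem~\ref{atomic} is a version of the theorems of de Branges
\cite[Theorem 22]{DB} and Clark \cite{CL}, as is pointed out in
\cite{BMS}. Our determination of the atoms of $\mu$ is the classical
one of Aronszajn \cite{AR} and Donoghue \cite{DO}, and vertical
limits at $\lambda_j$ and $\gamma_n$ are also used in \cite{BMS}.
There, sufficiency is obtained by reversing the roles of $\Gamma$ and
$\Lambda$ to make the columns orthonormal, and necessity by a
contradiction argument that treats the continuous part and the linear
term separately. The saving here is that the orthogonality of the
columns never has to be examined. Their norms decide the question,
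and \eqref{defect} accounts for both obstructions and both
implications together.

\end{document}
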